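# Bounding the errors of analog quantum simulation at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poggi *et al.* related the long-time error of an analog quantum simulator to the purity of the measured observable. Their formula holds to leading order in the perturbation and for Haar-random initial states. Later bounds for closed lattice systems allow a perturbation strength independent of system size, but they grow with the simulated time. Here we prove that the cumulative error of local observables vanishes with the perturbation strength uniformly in both time and system size. The result covers arbitrary static local imperfections and every ensemble of initial states invariant under single-qubit rotations, including random product states. It assumes only that the two-point functions of the ideal model relax. For translation-invariant models without localized conserved operators, this assumption is also necessary. We prove it for the Heisenberg chain, where the guarantee is therefore unconditional. We also obtain a nonperturbative form of the purity formula.

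## I. Introduction

Analog quantum simulators operate without error correction, and every coupling they implement is slightly wrong. The total perturbation grows with the number of qubits, so the prepared state soon becomes nearly orthogonal to the intended one. Such devices can only be useful if the measured observables are much more robust than the state.

Poggi, Lysne, Kuper, Deutsch and Jessen [1] quantified this robustness through the root-mean-square error over time and initial states. They found that its asymptotic value is set by the purity of the observable. Their derivation uses nondegenerate perturbation theory, which is not controlled when a fixed imperfection acts on a large system. It also uses Haar-random states, for which local signals, and hence their errors, are exponentially small on any device (see also [2]).

Subsequent work used locality to reach large systems. For perturbation strength $\lambda$ in $D$ dimensions, the error of a local observable is $O(\lambda t^{D+1})$ in the worst case [3] and $\tilde O(\lambda t^{D/2+1})$ for independent static errors [4,5]. These bounds say nothing beyond $t\sim\lambda^{-2/(D+2)}$. Bounds based on entanglement also grow with time [6]. Time-uniform guarantees are known for rapidly mixing dissipative systems [7], while the additional robustness of thermalizing closed systems has been supported by heuristics, solvable cases and experiments [8].

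In this work we remove the restriction on time for the error measure of Ref. [1]. We show that relaxation of the ideal two-point functions keeps this error small forever, at a perturbation strength that does not shrink with system size. No assumption is made about the spectrum or the thermalization of the perturbed Hamiltonian. We then establish the required relaxation for the Heisenberg chain. To our knowledge, no guarantee of this kind was previously available for that model.

## II. Imperfections and outputs in a many-body simulator

Consider $N=n^D$ qubits on a periodic cubic lattice, with $d=2^N$ and distances measured in the maximum norm. The target Hamiltonian is $H=\sum_xh_x$. The device implements $H+\lambda V$, where $V=\sum_xv_x$ and $0\le\lambda\le1$. The terms $h_x$ and $v_x$ are Hermitian and time independent, have operator norm at most one, and are supported in $x+\{0,\dots,r\}^D$. We fix $D$ and $r$, and $H$ stands for a family of Hamiltonians, one for each $n$. Translation invariance is assumed only where stated.

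Let $\mathcal U_t$ and $\mathcal U'_t$ be the Heisenberg evolutions under $H$ and $H+\lambda V$, and let $A_x$ be the translate of a local observable $A$. The instantaneous and cumulative errors are

$$\delta(A_x,t)=\langle\psi|(\mathcal U_t-\mathcal U'_t)A_x|\psi\rangle,\qquad 
\mathcal E(A,T)^2=\frac1T\int_0^T\!dt\,\frac1N\sum_x\overline{\delta(A_x,t)^2},\tag{1}$$

where the bar averages over initial states. Compared with Ref. [1], we average over position and keep $V$ fixed. Averaging $\delta$ over a random $V$, denoted $[\cdot]_V$, preserves all our upper bounds by convexity. The position average is then unnecessary if $H$, the law of $V$ and the state ensemble are translation invariant.

We write $\tau=\mathrm{Tr}/d$, $\langle X,Y\rangle=\tau(X^\dagger Y)$ and $\|X\|_2^2=\langle X,X\rangle$. For $A\ge0$, the purity is $\eta(A)=\mathrm{Tr}\rho_A^2$ with $\rho_A=A/\mathrm{Tr}A$, and the relative error is $\mathcal E_{\rm rel}=\mathcal E/\tau(A)$. The main result of Ref. [1] concerns a single observable, Haar-random states, the $V$-averaged error and $T\to\infty$. To leading order in $\lambda$ it reads

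$$\mathcal E^\infty_{\rm rel}(A)^2=\frac d{d+1}\left(\mathrm{Tr}\rho_A^2-\mathrm{Tr}\rho_{A_D}^2\right)\simeq\frac d{d+1}\left(\eta(A)-\frac1d\right).\tag{2}$$

Here $A_D$ is the infinite-time average of $\mathcal U_tA$. The last step is proposed there for generic cases.

We allow any *locally invariant* ensemble, meaning one that is unchanged by products of single-qubit unitaries. Call a nonidentity product $P$ of Pauli matrices a *string*, and let its weight $|P|$ be the size of its support. For traceless Hermitian $X$,

$$\overline{\langle\psi|X|\psi\rangle^2}=\sum_Pp_P\,|\langle P,X\rangle|^2,\qquad p_P=\overline{\langle\psi|P|\psi\rangle^2}\le(2/3)^{|P|}.\tag{3}$$

Indeed, cross terms vanish by Pauli invariance. The $3^{|P|}$ strings with a given support share the same $p_P$, and their squared expectation values sum to at most $2^{|P|}$.

Haar-random states have $p_P=1/(d+1)$. Random product states have $p_P=3^{-|P|}$, so they carry local signals of order one.

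## III. Dynamics of errors at fixed perturbation strength

### A. Evolution under extensive perturbations

We measure how much of a local operator stays in local form, anywhere on the lattice, by

$$M_R(t)=\frac1N\sum_{\operatorname{diam}P,\ \operatorname{diam}Q\le R}|\langle Q,\mathcal U_tP\rangle|^2 .\tag{4}$$

This involves only infinite-temperature two-point functions of the ideal model. We call $H$ *relaxing* if, for every $R$,

$$\lim_{s\to\infty}\limsup_{n\to\infty}\frac1s\int_0^sM_R(t)\,dt=0 .\tag{5}$$

No decay rate is required. Extensive conserved quantities are allowed, provided their densities spread.

**Result 1.** *Let $H$ be relaxing, and fix a cube of sites and $\epsilon>0$. There exist $\lambda_0>0$ and $n_0$ such that*

$$\sup_{T>0}\mathcal E(A,T)\le\epsilon\,\|A-\tau(A)\|_2\tag{6}$$

*for all $\lambda\le\lambda_0$, all $n\ge n_0$, every $V$, every locally invariant ensemble and every observable $A$ in the cube. There is also a $T_0$, independent of all these choices, such that the same bound holds with $[0,T]$ replaced by any interval of length at least $T_0$.*

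For $A\ge0$, Eq. (6) reads

$$\sup_{T>0}\mathcal E_{\rm rel}(A,T)\le\epsilon\sqrt{d\,\eta(A)-1},\tag{7}$$

and the square root does not depend on $N$. This is our main result. One hardware tolerance suffices for all durations and all large sizes.

The proof is in Appendices A and B. Locality controls the error until the ideal signal has decayed. The task is to exclude later revivals in the device, when $\mathcal U'_tA_x$ can no longer be compared with $\mathcal U_tA_x$. A revival occupying a finite fraction of the time would require many operators $\mathcal U'_tA_x$ to keep a low-weight component across a window of fixed length. Across such a window the ideal dynamics is accurate on low-weight operators, and by Eq. (5) few local modes survive it. However, operators $\mathcal U'_tA_x$ with well-separated $x$ always represent independent bits. A few modes cannot carry that much information, even through their products.

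Using a finite time window to control all later times is an idea we take from Vikram [9]. He used autocorrelators to control time-averaged expectation values; see [10] for related results. In Eq. (1) the square sits inside the time average and the states are pure, which is why we need the information bound. Thermalization of random product states has also been proved from translation invariance and nondegenerate gaps [11], without a size-independent time scale. We need neither hypothesis for $H+\lambda V$.

### B. Long-time error for Haar-random states

We can also take Eq. (2) beyond perturbation theory. Let $V$ be random, and let $A'_D$ be the infinite-time average of $\mathcal U'_tA$. Assume that each fixed $\omega\ne0$ has probability zero of being an energy difference of $H+\lambda V$. This holds whenever $H+\lambda V$ has a density on some linear space of Hamiltonians, since each ray in that space contains only finitely many Hamiltonians with the energy difference $\omega$.

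**Result 2.** *Under this assumption, for every $H$, $\lambda$ and nonzero $A\ge0$,*

$$\mathcal E^\infty_{\rm rel}(A)^2=\frac d{d+1}\Big(\mathrm{Tr}\rho_A^2-\mathrm{Tr}\rho_{A_D}^2+\mathrm{Tr}\big(\rho_{A_D}-[\rho_{A'_D}]_V\big)^2\Big).\tag{8}$$

*If $H$ is relaxing and $A$ is local, then for every $\epsilon>0$ there are $\lambda_0>0$ and $n_0$ such that, for $\lambda\le\lambda_0$ and $n\ge n_0$,*

$$\frac1N\sum_x\mathcal E^\infty_{\rm rel}(A_x)^2=(1+\epsilon')\,\frac d{d+1}\Big(\eta(A)-\frac1d\Big),\qquad|\epsilon'|\le\epsilon .\tag{9}$$

The derivation is in Appendix C. Equation (8) is elementary, while Eq. (9) uses the estimate behind Result 1. It shows that the purity law holds with small relative error even when $\lambda$ exceeds the mean level spacing by an exponential factor.

### C. Undamped modes

Suppose now that $H$ is translation invariant, with an interaction independent of $n$. Let $\mathcal H$ be the Hilbert space whose orthonormal basis consists of the finite strings on $\mathbb Z^D$. Its infinite-lattice evolution is $\mathcal U_t=e^{itL}$. Fourier transformation decomposes $L$ into self-adjoint operators $L_k$, acting on a space with one basis vector $e_P$ for each translation class of strings. An eigenvector of $L_k$ is an undamped mode at momentum $k$. Let $m^P_k(\omega)$ be the squared norm of the component of $e_P$ in the eigenspace with eigenvalue $\omega$.

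**Result 3.** *(a) $H$ is relaxing if and only if $L_k$ has no eigenvalue for almost every $k$.*

*(b) For random product states, a string $P$ and the calibration error $V=H$,*

$$\liminf_{\lambda\to0^+}\,\liminf_{n\to\infty}\,\sup_T\mathcal E(P,T)^2\ge\frac2{3^{|P|}}\int\!\frac{d^Dk}{(2\pi)^D}\sum_{\omega\ne0}m_k^P(\omega)^2 .\tag{10}$$

*(c) For $D=1$, $H$ is relaxing if, for all strings $P$ and $Q$ on the infinite chain,*

$$\lim_{t\to\infty}\sup_x|\langle Q_x,\mathcal U_tP\rangle|=0 .\tag{11}$$

The proof is in Appendix D. Zero-frequency modes on a set of momenta of positive measure amount to a conserved operator in $\mathcal H$. For models without such an operator, (a) and (b) show that **the conclusion of Result 1 holds if and only if $H$ is relaxing**. The absence of solitons plays a similar role in the thermalization of Clifford cellular automata [12].

## IV. Results for the Heisenberg chain

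Relaxation is difficult to prove in interacting systems. General theorems give ergodicity along almost every ray in space-time, which leaves open any particular ray, including the time axis [13]. For the Heisenberg chain we obtain decay along all rays at once. Let $S_y=(1+\vec\sigma_y\cdot\vec\sigma_{y+1})/2$ be the swap of sites $y$ and $y+1$.

**Result 4.** *For the infinite chain $H=\pm\sum_yS_y$ and all strings $P$ and $Q$,*

$$\langle Q_x,\mathcal U_tP\rangle\to0\qquad\text{as }|x|+|t|\to\infty .\tag{12}$$

*The chain is therefore relaxing, and Result 1 holds for it unconditionally. The chain in a uniform field and arrays of decoupled chains in any dimension are also relaxing.*

The perturbation may break integrability, spin conservation and translation invariance, and it may couple the chains. For example, consider the random-field Heisenberg chain. The long-time local memory of a random product state tends to zero with the field strength, uniformly over large sizes and over all realizations of the bounded fields.

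The proof, in Appendix E, uses the lattice boost operator, whose algebraic relations are classical [14]. Deducing decay of correlations from a noncommuting symmetry follows the idea of the Howe–Moore theorem and of work on boost-invariant continuum theories [15]. A recent preprint addresses the related question of spin-transport exponents [16], and we do not use it.

## V. Discussion

The purity law of Ref. [1] is derived by taking the perturbation to zero before the system becomes large. We have shown that, for local observables of relaxing models, it survives the opposite order of limits. We have also shown that the cumulative error stays small for all time for product states, whose signals are of order one. For these states purity alone does not decide the outcome, since the same observable can obey Eq. (6) in one model and have a positive lower bound (10) in another.

The result has limits. The proof gives no useful rate for $\lambda_0(\epsilon)$. It controls an averaged absolute error, so it does not certify the relative accuracy of small late-time tails. The bounds of Refs. [3–5] remain the appropriate ones for a specified state at a specified time. We do not treat time-dependent noise or finite-temperature ensembles. Finally, we expect Eq. (5) to hold for generic nonintegrable translation-invariant models, but we have not proved this.

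## Appendix A: An information bound

Partition the lattice into boxes $b$. For each box, let $\mathcal S_b$ be a set of strings in $b$ of weight at most $a$. Let $c_b$ be a real matrix indexed by $\mathcal S_b$, with operator norm at most one. For a set $J$ of boxes, $\bigotimes_{b\in J}c_b$ acts on the span of the products containing one string from each $\mathcal S_b$ with $b\in J$. Define

$$\Gamma=\bigoplus_{1\le|J|\le w}\ \bigotimes_{b\in J}c_b ,$$

and let $\Gamma$ vanish on all other strings.

**Lemma 1.** *Let $Y_i=U^\dagger P_iU$, where $U$ is any unitary and the strings $P_i$ have disjoint supports. Then*

$$\sum_i\|\Gamma Y_i\|_2^2\le3^a(1+3^a)^w\sum_b\mathrm{Tr}\,c_b^{\mathsf T}c_b .\tag{A1}$$

*Proof.* We use an entropy argument of the kind familiar from random access codes [17]. Draw a random product state $\phi$ and measure the commuting operators $Y_i$, with outcomes $z_i=\pm1$. The average state is maximally mixed, so the $z_i$ are independent and uniform.

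Set $\hat P=3^{|P|}\langle\phi|P|\phi\rangle$. These variables are centered and are multiplicative over disjoint supports. By Eq. (3),

$$\mathbb E\,\hat P\hat Q=3^{|P|}\delta_{PQ},\qquad\mathbb E\,z_i\hat P=\langle P,Y_i\rangle .$$

Define the random vectors $F_b=c_b(\hat P)_{P\in\mathcal S_b}+G_b$, where the $G_b$ are standard Gaussian vectors, independent of each other and of $(\phi,z)$. The $F_b$ are independent and centered, with covariance at most $(1+3^a)\mathbb I$.

Let $F=(F_b)_b$ and $u_i=\mathbb E[z_i|F]$. With mutual information measured in nats,

$$\frac12\sum_i\mathbb E u_i^2\le\sum_iI(z_i{:}F)\le I(z{:}F)\le I(\phi{:}F)\le\frac{3^a}2\sum_b\mathrm{Tr}\,c_b^{\mathsf T}c_b .\tag{A2}$$

The first three steps use Pinsker's inequality, independence of the $z_i$, and data processing. The last holds because a channel with standard Gaussian noise carries at most half the mean squared norm of its signal.

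Now let $\Phi=\bigoplus_{1\le|J|\le w}\bigotimes_{b\in J}F_b$. Its second-moment matrix is block diagonal in $J$ and has norm at most $(1+3^a)^w$. Averaging over the Gaussian noise shows that $\mathbb E[z_i\Phi]$ is the coefficient vector of $\Gamma Y_i$. Since $\mathbb E[z_i\Phi]=\mathbb E[u_i\Phi]$, the Cauchy–Schwarz inequality gives

$$\|\Gamma Y_i\|_2^2\le(1+3^a)^w\,\mathbb Eu_i^2 .$$

Summing over $i$ and using (A2) proves (A1). ∎

## Appendix B: Time-uniform bound on the simulator error

Norms of superoperators are those induced by $\|\cdot\|_2$. We use the Lieb–Robinson bound [18] in the following form. Suppose $X$ is supported on a set $Z$, and all Hamiltonian terms not contained in the $\rho$-neighborhood of $Z$ are deleted. Then the evolved operator changes in operator norm by at most $C|Z|\|X\|e^{\nu|t|-\mu\rho}$, where $C,\nu,\mu>0$ depend only on $D$ and $r$.

### 1. Commutators and weight

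For a set of sites $\Omega$, define $W_\Omega P=|\mathrm{supp}P\cap\Omega|\,P$. Let $O=\sum_xo_x$ be a sum of terms as in Sec. II whose cubes lie in $\Omega$. Then

$$\|[O,X]\|_2\le2(2r+1)^D\|W_\Omega X\|_2 .\tag{B1}$$

To see this, split the cubes into $(2r+1)^D$ classes of mutually disjoint cubes. Let $q_x$ project on the strings meeting cube $x$. The self-adjoint superoperator $\mathcal O_x=[o_x,\cdot\,]$ satisfies $\mathcal O_x=q_x\mathcal O_xq_x$ and $\|\mathcal O_x\|\le2$. Within a class, all the $\mathcal O_x$ and $q_x$ commute, so

$$\Big(\sum_x\mathcal O_x\Big)^2\le4\Big(\sum_xq_x\Big)^2\le4W_\Omega^2 .$$

The triangle inequality over classes gives (B1).

### 2. Factorization over boxes

Fix $w$, $R$ and $s$, and put $a=(R+1)^D$. Partition the lattice into boxes with side lengths in $[\ell,2\ell]$. Let $\mathcal S_b$ consist of the strings in $b$ that have diameter at most $R$ and lie farther than $\sqrt\ell$ from every other box. Let $\Pi_b$ project on their span. Let $\Pi$ project on products of such strings from between $1$ and $w$ distinct boxes.

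Let $\mathcal U_t^\square=\bigotimes_b\mathcal U^b_t$ be the ideal evolution after the terms $H_\partial$ joining different boxes are deleted. Then $\Pi\mathcal U_t^\square\Pi$ is the map $\Gamma$ of Appendix A, with $c_b(t)=\Pi_b\mathcal U_t^b\Pi_b$. We claim that for $|t|\le s$,

$$\frac1N\sum_b\mathrm{Tr}\,c_b(t)^{\mathsf T}c_b(t)\le M_R(t)+o(1),\tag{B2}$$

$$\|(\mathcal U'_t-\mathcal U_t^\square)\Pi\|\le C\lambda sw(2\ell)^D+o(1).\tag{B3}$$

Here $o(1)\to0$ as $\ell\to\infty$, uniformly in the partition, in $V$ and in $n\ge4\ell$.

For (B2), there are at most $4^aN$ strings in $\bigcup_b\mathcal S_b$. On each of them, $\mathcal U_t^b$ and $\mathcal U_t$ differ by $O(e^{-\mu\sqrt\ell})$.

For (B3), we use Duhamel's formula,

$$(\mathcal U'_t-\mathcal U_t^\square)\Pi X=i\int_0^t\mathcal U'_{t-u}\,[\lambda V+H_\partial,\ \mathcal U_u^\square\Pi X]\,du .$$

The evolution $\mathcal U^\square_u$ preserves the set of boxes that a string occupies. All strings in $\mathcal U_u^\square\Pi X$ therefore have weight at most $w(2\ell)^D$, and (B1) bounds the contribution of $V$.

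For $H_\partial$, apply (B1) with $\Omega$ the set of sites within distance $r$ of another box. Since at most $w$ boxes are occupied,

$$\|W_\Omega\mathcal U_u^\square\Pi\|\le w\max_b\|W_{\Omega\cap b}\,\mathcal U_u^b\Pi_b\| .$$

For $P\in\mathcal S_b$, the operator $\mathcal U_u^bP$ is within $O(e^{-\mu\sqrt\ell})$ of one supported outside $\Omega$. Both $\|W_{\Omega\cap b}\|$ and $|\mathcal S_b|$ grow polynomially in $\ell$, so this contribution is $o(1)$.

### 3. Absence of revivals

Let $\Pi_{\le w}$ project on strings of weight at most $w$.

**Lemma 2.** *Let $H$ be relaxing. For a string $A$, an integer $w\ge1$ and $0<\epsilon<1$, there are $T_0$, $\lambda_0>0$ and $n_0$ such that*

$$\frac1{|I|}\int_Idt\,\frac1N\sum_x\|\Pi_{\le w}\mathcal U'_tA_x\|_2^2\le5\epsilon\tag{B4}$$

*for every interval $I$ with $|I|\ge T_0$, all $0\le\lambda\le\lambda_0$, all $n\ge n_0$ and every $V$.*

*Proof. Choice of scales.* The translates of $A$ split into $\chi$ classes of strings with disjoint supports, where $\chi$ is independent of $n$. Let $u,u'$ be independent and uniform on $[0,s]$. Since $M_R$ is even,

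$$\mathbb E\,M_R(u-u')\le\frac2s\int_0^sM_R(t)\,dt .$$

Given $R$, choose $s(R)$ using Eq. (5). Then choose $\ell(R)\ge R$ large, and finally $\lambda(R)$ small. By Lemma 1, (B2) and (B3), we can arrange that $2Dw/\sqrt\ell\le\epsilon$ and that

$$\mathbb E_{u,u'}\frac1N\sum_x\|\Pi\mathcal U^\square_{u-u'}\Pi\;\mathcal U'_{t+u'}A_x\|_2^2\le\epsilon^4,\qquad
\|(\mathcal U'_{u-u'}-\mathcal U^\square_{u-u'})\Pi\|\le\epsilon^2\tag{B5}$$

for $\lambda\le\lambda(R)$ and all large $n$. The first inequality holds for *every* $t$, because Lemma 1 allows an arbitrary unitary.

Set $R_1=1$ and $R_{j+1}=2\ell(R_j)$ for $j\le j_*=\lceil w^2/\epsilon\rceil$. Take $T_0=\max_{j\le j_*}s(R_j)/\epsilon$ and $\lambda_0=\min_{j\le j_*}\lambda(R_j)$. Take $n_0$ large enough for all these scales.

*Selection of one scale.* Fix $n$, $\lambda$, $V$ and $I$. Write $Y=\mathcal U'_tA_x$, and let $\mathrm{Av}$ average over $t\in I$ and $x$. The numbers $\mathrm{Av}|\langle P,Y\rangle|^2$ form a probability distribution on strings.

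A string of weight at most $w$ has fewer than $w^2$ pairs of sites. Hence there is a $j\le j_*$ for which the strings of weight at most $w$ with a pair at distance in $(R_j,R_{j+1}]$ have total probability at most $\epsilon$. We use the parameters belonging to $R=R_j$.

Under a random translation of the partition, a given site lies within $\sqrt\ell$ of another box with probability at most $2D/\sqrt\ell$. For some translation, the strings of weight at most $w$ containing such a site therefore have probability at most $\epsilon$.

Every remaining string of weight at most $w$ lies in the range of $\Pi$. Indeed, two of its sites in the same box are closer than $2\ell=R_{j+1}$, and hence are within $R_j$ of each other. Thus

$$\mathrm{Av}\|\Pi_{\le w}Y\|_2^2\le2\epsilon+\mathrm{Av}\|\Pi Y\|_2^2 .\tag{B6}$$

*Averaging over a window.* Shifting $I$ by at most $s$ changes the last average by at most $s/|I|\le\epsilon$. With $\bar\Pi=\mathbb E_u\,\mathcal U'_{-u}\Pi\,\mathcal U'_u$, we obtain

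$$\mathrm{Av}\|\Pi Y\|_2^2\le\epsilon+\mathrm{Av}\langle Y,\bar\Pi Y\rangle\le\epsilon+\big(\mathrm{Av}\|\bar\Pi Y\|_2^2\big)^{1/2}.$$

Moreover,

$$\|\bar\Pi Y\|_2^2=\mathbb E_{u,u'}\langle\mathcal U'_uY,\ \Pi\mathcal U'_{u-u'}\Pi\,\mathcal U'_{u'}Y\rangle\le\mathbb E_{u,u'}\|\Pi\mathcal U'_{u-u'}\Pi\,\mathcal U'_{u'}Y\|_2 .$$

By (B5) and Jensen's inequality, the average of the right side is at most $2\epsilon^2$. Therefore (B6) is at most $(3+\sqrt2)\epsilon$. ∎

### 4. Proof of Result 1

The error is a seminorm in $A$ and vanishes on the identity. The cube supports finitely many strings, so it suffices to treat a single string $A$. By Eq. (3),

$$\overline{\delta(A_x,t)^2}\le2\|\Pi_{\le w}\mathcal U_tA_x\|_2^2+2\|\Pi_{\le w}\mathcal U'_tA_x\|_2^2+4(2/3)^w .$$

Choose $w$ large and apply Lemma 2 to both evolutions, the ideal one being the case $\lambda=0$. This makes the error as small as required on every interval of length at least $T_0$.

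For $T<T_0$, use the finite-time bound $|\delta(A_x,t)|\le C_A\lambda(1+t)^{D+1}$ [3,5] and decrease $\lambda_0$ accordingly. ∎

## Appendix C: Haar-averaged asymptotic error

Expand $\mathcal U'_tA=\sum_\omega e^{i\omega t}A^V_\omega$, where $A_0^V=A'_D$. For an independent copy $\tilde V$ of $V$, the overlap of the two evolved operators has time average $\sum_\omega\langle A^V_\omega,A^{\tilde V}_\omega\rangle$. By assumption, almost surely only $\omega=0$ contributes. The same is true of the overlap with $\mathcal U_tA$. Dominated convergence gives

$$\lim_{T\to\infty}\frac1T\int_0^T\|\mathcal U_tA-[\mathcal U'_tA]_V\|_2^2\,dt=\|A\|_2^2-\|A_D\|_2^2+\|A_D-[A'_D]_V\|_2^2 .\tag{C1}$$

Dividing by $(d+1)\tau(A)^2$ yields Eq. (8).

Equation (C1) is unchanged when $A$ is replaced by its traceless part $B$. Its right side then differs from $\|B\|_2^2$ by at most $\|B_D\|_2^2+2[\|B'_D\|_2^2]_V$. If $B$ acts on $w$ sites,

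$$\|(B_x)'_D\|_2^2=\lim_{T\to\infty}\frac1T\int_0^T\langle B_x,\Pi_{\le w}\mathcal U'_tB_x\rangle\,dt .$$

By Lemma 2, the position average of this quantity is an arbitrarily small multiple of $\|B\|_2^2$ for small $\lambda$ and large $n$. This is uniform in $V$ and includes $\lambda=0$. Since $\|B\|_2^2=\tau(A)^2(d\,\eta(A)-1)$, Eq. (9) follows. ∎

## Appendix D: Analysis of undamped modes

**Part (a).** The Lieb–Robinson bound lets us take $n\to\infty$ uniformly on bounded time intervals. On the infinite lattice, Parseval's identity gives

$$\sum_x|\langle Q_x,\mathcal U_tP\rangle|^2=\int\!\frac{d^Dk}{(2\pi)^D}\,|\langle e_Q,e^{itL_k}e_P\rangle|^2 .$$

By Wiener's theorem, the time average of the integrand converges to $\sum_\omega|\langle e_Q,1_{\{\omega\}}(L_k)e_P\rangle|^2$. This vanishes for all $P$ and $Q$ exactly when $L_k$ has no eigenvalue. Dominated convergence proves (a).

**Part (b).** For $V=H$ we have $\mathcal U'_t=\mathcal U_{(1+\lambda)t}$. Keep only the translates of $P$ in Eq. (3). Letting $n\to\infty$ and then $T\to\infty$ gives the lower bound

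$$3^{-|P|}\int\!\frac{d^Dk}{(2\pi)^D}\sum_{\omega\ne0}\Big|m^P_k(\omega)-m^P_k\Big(\frac\omega{1+\lambda}\Big)\Big|^2 .$$

For each $k$, the cross term tends to zero as $\lambda\to0^+$. This is immediate for finitely supported $m^P_k$ and follows in general by approximation in $\ell^2$. Dominated convergence gives Eq. (10).

**Part (c).** Suppose that Eq. (11) holds but $H$ is not relaxing. We will construct a Gaussian process with more entropy than a qubit chain can hold.

By (a), for some string $P$ the spectral measure of $e_P$ has an atom on a set $E$ of momenta of positive measure. Let $\omega(k)$ be its heaviest atom, taking the leftmost in case of a tie. Let $z(k)$ be the normalized projection of $e_P$ on the corresponding eigenspace. Both are measurable.

Hermitian conjugation acts as $X(k)\mapsto X(-k)^*$ and commutes with $\mathcal U_t$. We may therefore make these choices for $k>0$ and extend them so that $E=-E$, $\omega(-k)=-\omega(k)$ and $z(-k)=z(k)^*$. Setting $z=0$ outside $E$ defines a vector $Z\in\mathcal H$ with real Pauli coefficients.

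Let $\mathcal T$ be the translation by one site, and let $f_t$ multiply by $1_E(k)e^{it\omega(k)}$. Every $Z'$ in the real span of the translates of $Z$ satisfies $\mathcal U_tZ'=f_tZ'$. The Fourier coefficients of $f_t$ are $f_{t,x}=\langle\mathcal T^xZ,\mathcal U_tZ\rangle$. They are real and satisfy $\sum_xf_{t,x}^2\le1$. Equation (11) extends to $\mathcal H$ by density, so $\sup_x|f_{t,x}|\to0$.

For a local traceless Hermitian $B$, the sum $f_tB=\sum_xf_{t,x}B_x$ has constant variance $\|f_0B\|_2^2$. In the next two estimates it may be truncated, at arbitrarily small cost in $\|\cdot\|_2$.

- Its $m$th cumulant in the state $\tau$ involves only terms with connected supports. It is therefore $O(\sum_x|f_{t,x}|^m)$, which tends to zero for $m\ge3$. Hence $f_tB$ becomes Gaussian.
- For a second such operator $B'$, the commutator $[f_tB,f_tB']$ is a sum of local traceless terms. Hence $\|[f_tB,f_tB']\|_2^2=O(\sum_xf_{t,x}^4)\to0$.

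Now $\|\mathcal U_tZ'-f_tB\|_2\le\|Z'-B\|_2$ uniformly in $t$. For Hermitian $X$ and $Y$ we also have

$$\|e^{iX}-e^{iY}\|_2\le\|X-Y\|_2,\qquad\|e^{i(X+Y)}-e^{iX}e^{iY}\|_2\le\tfrac12\|[X,Y]\|_2 .$$

The first inequality defines $e^{iZ'}$ as a unitary in the von Neumann algebra of the chain in the state $\tau$. On this algebra $\mathcal U_t$ is a trace-preserving automorphism. Letting $t\to\infty$, and then $B\to Z'$ and $B'\to Z''$, gives

$$\tau(e^{iZ'})=e^{-\|Z'\|_2^2/2},\qquad e^{i(Z'+Z'')}=e^{iZ'}e^{iZ''}$$

for all $Z',Z''$ in the real span. The translates of $Z$ thus generate a translation-invariant abelian subalgebra. In it they form a stationary Gaussian process with spectral density $1_E$.

A stationary Gaussian process whose spectral measure has a nonzero absolutely continuous part has infinite Kolmogorov–Sinai entropy [19]. However, the shift on the qubit chain has Connes–Størmer entropy $\ln2$, and this bounds the Kolmogorov–Sinai entropy of every invariant abelian subalgebra [20]. This is a contradiction. ∎

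## Appendix E: Decay of correlations in the Heisenberg chain

Changing the sign of $H$ reverses time, so we take $H=\sum_yS_y$. Let $\mathcal T$ translate to the right. On local elements of $\mathcal H$, the generator and the boost act as

$$LX=\sum_y[S_y,X],\qquad\mathcal BX=\sum_yy\,[S_y,X].$$

Both are essentially self-adjoint on this domain. To see this, grade strings by the largest $|x|=\rho$ in their support. Both operators are symmetric and block tridiagonal, with finite blocks. The block joining $\rho$ to $\rho+1$ has norm at most $4(\rho+1)$. If $X$ is an eigenvector of the adjoint with eigenvalue $\pm i$, pairing it with its truncation $X_{\le\rho}$ and taking imaginary parts gives

$$\|X_{\le\rho}\|_2^2\le4(\rho+1)\|X_\rho\|_2\|X_{\rho+1}\|_2 .$$

Dividing by $\rho+1$ and summing over $\rho$ forces $X=0$.

### 1. A commuting analytic family

Define the unitaries

$$g_y(\theta)=\frac{1+i\theta S_y}{\sqrt{1+\theta^2}},\qquad G_{a,b}(\theta)=g_b(\theta)\cdots g_a(\theta).$$

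The map $\mathcal G_yX=g_y(\theta)Xg_y(-\theta)$ is rational in $\theta$. Let $X$ be supported in $[p,q]$. Then $X^{(b)}=\mathcal G_b\cdots\mathcal G_aX$ does not depend on $a\le p-1$.

Let $\pi_y$ project on strings acting on site $y$. For $b\ge q$, the operator $X^{(b-1)}$ is trivial on site $b+1$, so

$$X^{(b)}-X^{(b-1)}=(\mathcal G_b-1)\pi_bX^{(b-1)},\qquad\pi_{b+1}X^{(b)}=\pi_{b+1}\mathcal G_b\pi_bX^{(b-1)} .$$

For a Pauli matrix $\sigma_b$ we have $(1-\pi_{b+1})\mathcal G_b\sigma_b=\sigma_b/(1+\theta^2)$. For real $\theta$, unitarity then gives

$$\|\pi_{b+1}\mathcal G_b\pi_b(1-\pi_{b+1})\|^2=1-(1+\theta^2)^{-2}<1 .$$

This is the norm of a fixed finite matrix, so it stays below one in a complex neighborhood of each real $\theta$. Consequently $X^{(b)}$ converges geometrically to a vector $\gamma_\theta X$ that is real analytic in $\theta$. The map $\gamma_\theta$ extends to an isometry commuting with $\mathcal T$. It satisfies $\gamma_0=1$ and $\partial_\theta\gamma_\theta X|_{\theta=0}=iLX$.

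For large $|\theta|$, the map $\mathcal G_y$ is within $O(1/|\theta|)$ of conjugation by $S_y$. The swaps $S_{p-1},\dots,S_{q-1}$ turn $X$ into $\mathcal T^{-1}X$, which all later gates fix. Thus $\alpha_\theta=\gamma_\theta\mathcal T$ obeys

$$\|\alpha_\theta X-X\|_2\le C_X/|\theta| .\tag{E1}$$

The Yang–Baxter equation reads

$$g_y(u)g_{y+1}(v)g_y(v-u)=g_{y+1}(v-u)g_y(v)g_{y+1}(u).$$

Applying it for $y=a,\dots,b$ gives

$$G_{a,b}(u)G_{a+1,b+1}(v)\,g_a(v-u)=g_{b+1}(v-u)\,G_{a,b}(v)G_{a+1,b+1}(u).$$

Conjugation by either boundary gate tends strongly to the identity as $a\to-\infty$ and $b\to\infty$. Hence the $\gamma_\theta$ commute with one another, and so do the $\alpha_\theta$.

### 2. Boost covariance

Direct multiplication gives Sutherland's identity,

$$\dot g_{y+1}g_y-g_{y+1}\dot g_y=i\,(g_{y+1}g_yS_{y+1}-S_yg_{y+1}g_y),$$

both sides being $i(S_{y+1}-S_y)/(1+\theta^2)$. Let $\partial_y$ differentiate only gate $y$ of $G=G_{a,b}$. Then

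$$(\partial_{y+1}-\partial_y)G=i(GS_{y+1}-S_yG).$$

Take $X$ and $X'$ supported in $[p,q]$, with $[a,b]$ much larger. The overlap $f=\langle X',GXG^\dagger\rangle$ equals $\langle X',\gamma_\theta X\rangle$ and depends only on the gates $p-1\le y\le q$. It satisfies

$$(\partial_{y+1}-\partial_y)f=i\langle X',\gamma_\theta[S_{y+1},X]\rangle-i\langle[S_y,X'],\gamma_\theta X\rangle .$$

Multiply by $y$ and sum over $y$. The left side becomes $-df/d\theta$. Replacing $X$ by $\mathcal TX$, we obtain

$$\frac d{d\theta}\langle X',\alpha_\theta X\rangle=i\langle\mathcal BX',\alpha_\theta X\rangle-i\langle X',\alpha_\theta\mathcal BX\rangle .$$

Local operators form a core for $\mathcal B$, so the integrated identity extends to its whole domain. It implies that $\langle e^{i\theta\mathcal B}X',\alpha_\theta e^{i\theta\mathcal B}X\rangle$ is constant in $\theta$. Therefore

$$\alpha_\theta=e^{i\theta\mathcal B}\,\mathcal T\,e^{-i\theta\mathcal B},\tag{E2}$$

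and in particular $\alpha_\theta$ is unitary.

### 3. Joint spectrum

By the spectral theorem we may identify $\mathcal H$ with a space $L^2(\Xi,d\xi)$ on which all the $\alpha_\theta$ act by multiplication. For each string $P$, the local Taylor series of $\alpha_\theta P$ converge absolutely in norm, and hence absolutely almost everywhere. Countably many such series cover the real line, and the strings form a countable basis. We can therefore write the multiplier of $\alpha_\theta$ as $e^{ik_\xi(\theta)}$, with $k_\xi$ real analytic for almost every $\xi$.

Differentiating at $\theta=0$ shows that $L$ multiplies local operators by $k'_\xi(0)$. By essential self-adjointness, $L$ is this multiplication operator. Thus $\mathcal U_t$ is the strong limit of $(\alpha_{t/m}\alpha_0^{-1})^m$ as $m\to\infty$. Conjugating with Eq. (E2) gives

$$e^{i\theta\mathcal B}\,\mathcal T^x\mathcal U_t\,e^{-i\theta\mathcal B}=e^{i[xk_\xi(\theta)+tk'_\xi(\theta)]}.\tag{E3}$$

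We claim that $k'_\xi$ and $k''_\xi$ are linearly independent functions for almost every $\xi$. By (E1) and Fubini's theorem,

$$\int_{\mathbb R}|e^{ik_\xi(\theta)}-1|^2\,d\theta<\infty\tag{E4}$$

almost everywhere. Linear dependence would mean $k'_\xi=ce^{\kappa\theta}$ for real $c$ and $\kappa$.

If $c\ne0$, then $k'_\xi$ is monotone and bounded away from zero on a half-line. Integration by parts bounds the integrals of $e^{ik_\xi}$ over all its subintervals, which contradicts (E4).

If $c=0$, then (E4) forces $e^{ik_\xi}\equiv1$. This happens only on a null set, because $\mathcal T$ has no invariant vector in $\mathcal H$. The claim follows.

### 4. Proof of Result 4

For $\Delta>0$ and almost every $\xi$,

$$\frac1\Delta\int_0^\Delta e^{i[xk_\xi(\theta)+tk'_\xi(\theta)]}\,d\theta\to0\qquad\text{as }|x|+|t|\to\infty .\tag{E5}$$

It suffices to check this along sequences whose direction $(x,t)/|(x,t)|$ converges, say to $(\hat x,\hat t)$. The analytic function $\hat xk'_\xi+\hat tk''_\xi$ is not identically zero, so it has finitely many zeros in $[0,\Delta]$. Outside arbitrarily small neighborhoods of these zeros, integration by parts bounds the integral by $O(1/|(x,t)|)$. This proves (E5).

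Now let $X\in\mathcal H$ be a unit vector, and average Eq. (E3) over $\theta\in[0,\Delta]$. By (E5) and dominated convergence, the expectation of this average in $X$ tends to zero. Therefore

$$\limsup_{|x|+|t|\to\infty}|\langle X,\mathcal T^x\mathcal U_tX\rangle|\le2\sup_{0\le\theta\le\Delta}\|e^{-i\theta\mathcal B}X-X\|_2 .$$

The right side tends to zero with $\Delta$. Polarization gives Eq. (12), and Result 3(c) shows that the chain is relaxing.

A uniform field commutes with $H$ and generates single-site rotations, which leave $M_R$ unchanged. Rescaling $H$ to normalize its terms does not affect Eq. (5).

For an array of chains, $\langle Q_x,\mathcal U_tP\rangle$ vanishes unless $Q_x$ and $P$ occupy the same chains, which fixes the transverse displacement. The correlation then factorizes over chains, and its modulus is bounded by that of any one factor. Relaxation of the array follows from that of a single chain. ∎
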